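\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\proj}{proj}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\SCM}{SCM}
\DeclareMathOperator{\Per}{Per}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cok}{Coker}
\DeclareMathOperator{\md}{mod}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mk}[1]{\mathfrak{#1}}
\newcommand{\wt}{\widetilde}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}
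\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dsg}{D_{\mathrm{sg}}}
\newcommand{\sHom}{\mathop{\mathcal{H}om}\nolimits}
\newcommand{\sExt}{\mathop{\mathcal{E}xt}\nolimits}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Special Cohen--Macaulay sheaves and the canonical blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Uehara proved that the category $\SCM(X)$ of special Cohen--Macaulay sheaves is Frobenius when $X$ is a minimal partial resolution of a rational surface singularity. We determine exactly when this holds for an arbitrary partial resolution of an arbitrary normal surface singularity: $\SCM(X)$ is a nonzero Frobenius category if and only if the blow-up $X^c$ of the canonical sheaf satisfies $H^1(X^c,\OO_{X^c})=0$. In that case $X^c$ is Gorenstein and $\underline{\SCM}(X)\simeq\Dsg(X^c)$. We deduce that $\SCM(X)$ is Frobenius whenever the singularity has geometric genus at most two, and we show that this bound is optimal. The criterion extends to morphisms with one-dimensional fibers in every dimension, where the converse direction requires a depth condition that is automatic for surfaces.
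\end{abstract}

\section{Introduction}

Wunram \cite{Wu} used special Cohen--Macaulay modules to extend the McKay correspondence to quotient surface singularities that are not Gorenstein. These modules also have good homological properties. The category of all Cohen--Macaulay $R$-modules is Frobenius only when $R$ is Gorenstein, but Iyama and Wemyss \cite{IW2} showed that the special ones form a Frobenius category over every rational surface singularity in characteristic zero. Iyama, Kalck, Wemyss and Yang \cite{IKWY} identified its stable category with the singularity category of the canonical model.

Uehara \cite{U} recently carried these results over to partial resolutions $f\colon X\to\Spec R$, by considering the exact subcategory
\begin{equation}\label{eqn:surfdef}
\SCM(X)=\{\F \mid \F\text{ reflexive and globally generated},\ \Ext^1_X(\F,\OO_X)=0\}
\end{equation}
of $\Coh(X)$. His main theorem \cite[Theorem 4.3]{U} says that $\SCM(X)$ is Frobenius if $R$ is a rational surface singularity over an algebraically closed field and $X$ is dominated by the minimal resolution. He also describes the projective-injective objects and the stable category. These results rest on Wunram's classification of special modules, which is specific to rational surface singularities.

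In this paper we find the exact condition for $\SCM(X)$ to be Frobenius. It concerns the \emph{canonical blow-up}
\[
c\colon X^c:=\Proj_X\bigoplus_{n\ge0}\omega_X^n\longrightarrow X,
\]
where $\omega_X$ is regarded as a fractional ideal and $\omega_X^n$ is its ordinary power. We do not normalize $X^c$. We say that $\omega_X$ is \emph{$2$-stable} at $x$ if its stalk $\omega$ satisfies $\omega^2=J\omega$ for some submodule $J\subset\omega$ generated by two elements. (A finite residue field is first enlarged; see the Convention.) We write $\mk V(X)$ for the category of globally generated vector bundles $\V$ with $H^1(X,\V^\vee)=0$. Our results come in two parts.

\vspace{0.5em}
\noindent\textbf{1. The Frobenius property for all normal surface singularities.}

\begin{theorem}[Theorem \ref{thm:surface}]\label{thm:A}
Let $X\to\Spec R$ be any partial resolution of any normal surface singularity. The following are equivalent.
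\begin{enumerate}
\item $\SCM(X)$ is a nonzero Frobenius category.
\item $H^1(X^c,\OO_{X^c})=0$.
\item $H^1(X,\OO_X)=0$, and $\omega_X$ is $2$-stable at every closed point.
\end{enumerate}
If they hold, then $X^c$ is Gorenstein, the projective-injective objects are those of $c_*\mk V(X^c)$, and there is a triangle equivalence $\underline{\SCM}(X)\simeq\Dsg(X^c)$.
\end{theorem}

Rational singularities are those of geometric genus $p_g=0$. Theorem \ref{thm:A} determines the full range of $p_g$ in which the Frobenius property always holds.

\begin{theorem}[Theorem \ref{thm:pg} and Example \ref{ex:cone}]\label{thm:B}
If $p_g(R)\le2$, then $\SCM(X)$ is Frobenius for every partial resolution $X$ of $\Spec R$. In particular, $\SCM(R)$ is Frobenius. For every $g\ge3$, there are normal surface singularities with $p_g=g$ for which $\SCM(R)$ is Frobenius, and others for which it is not.
\end{theorem}

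\vspace{0.5em}
\noindent\textbf{2. The criterion in arbitrary dimension.}
Call a projective morphism $h\colon Z\to W$ \emph{of genus zero} if its fibers have dimension at most one and $\RR^1h_*\OO_Z=0$. In higher dimension we define $\SCM(X)$ by adding to \eqref{eqn:surfdef} Wunram's requirement that $\F$ and $(\F\otimes\omega_X)/\mathrm{torsion}$ be Cohen--Macaulay. For surfaces this adds nothing (Remark \ref{rem:surface}). The following depth condition is also automatic for surfaces:
\begin{equation}\tag{D}
\text{$(\Omega\,\omega_{X,x})^\vee$ is a Cohen--Macaulay $\OO_{X,x}$-module for every $x\in X$.}
\end{equation}

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:C}
Let $R$ be a complete local ring and $X\to\Spec R$ a morphism of genus zero, where $X$ is integral, Cohen--Macaulay and Gorenstein in codimension one. Then $X^c\to\Spec R$ is of genus zero if and only if $\SCM(X)$ is Frobenius and \textup{(D)} holds. In that case $X^c$ is Gorenstein, $c_*\colon\SCM(X^c)\to\SCM(X)$ is an equivalence of exact categories, and $\underline{\SCM}(X)\simeq\Dsg(X^c)$.
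\end{theorem}

Condition (D) cannot be omitted, already in dimension three (Example \ref{ex:veronese}). We do not classify the Frobenius categories that occur when it fails.

The proofs use no classification of special modules. The duality $(\Omega-)^\vee$ of Iyama and Wemyss \cite{IW1} exchanges projective and injective objects, and the injective objects come from a universal extension $\E$ of a twist of $\omega_X$. If $\SCM(X)$ is Frobenius, the duality therefore permutes those indecomposable summands of $\E$ that are not locally free. This forces equality in two numerical inequalities on $X^c$. The first, for second Chern classes, bounds the fiber dimension. The second, for lengths of cohomology modules, gives $\omega^2=J\omega$.

Section \ref{sec:prelim} collects facts on one-dimensional fibers and the canonical blow-up. Section \ref{sec:scm} defines $\SCM(X)$ in general and determines its projective and injective objects. Section \ref{sec:frob} proves Theorem \ref{thm:C}. Section \ref{sec:surf} treats surfaces and examples, and compares our results with \cite{U}.

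\paragraph{Convention}
Rings and schemes are Noetherian, modules are finitely generated, and sheaves are coherent. For modules and sheaves, CM means maximal Cohen--Macaulay. A \emph{normal surface singularity} is a two-dimensional complete local normal domain, of any characteristic and with any residue field. A \emph{partial resolution} is a projective birational morphism from a normal integral scheme.

We write $(-)^\vee$ for the dual with respect to the structure sheaf or the ring, and $\Omega M$ for the kernel of a surjection from a free module onto $M$. We write $\F\sim\G$ if $\F\oplus\OO^{\oplus a}\cong\G\oplus\OO^{\oplus b}$ for some $a,b$, and similarly for modules. The singularity category $\Dsg(X)$ is the quotient of $D^b(X)$ by the perfect complexes.

For $x\in X$, put $A_x=\OO_{X,x}$ if the residue field is infinite, and $A_x=\OO_{X,x}[t]_{\mk m_x[t]}$ otherwise. The definition of $2$-stability refers to the $A_x$-module $\omega_{X,x}\otimes A_x$.

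\section{Preliminaries}\label{sec:prelim}

\subsection{Morphisms with one-dimensional fibers}

If two sections $s_1,s_2$ generate an invertible sheaf $\LL$, we have the exact Koszul sequence
\begin{equation}\label{eqn:koszul}
0\to\LL^{-1}\xrightarrow{(s_1,s_2)}\OO^{\oplus2}\xrightarrow{(s_2,-s_1)}\LL\to0.
\end{equation}
The following facts are standard; compare \cite[\S3]{VdB}.

\begin{lemma}\label{lem:basic}
Let $Z\to\Spec A$ be projective with fibers of dimension at most one.
\begin{enumerate}
\item Suppose that $H^1(\F)=0$. Then $H^1(\F\otimes\G)=0$ for every globally generated $\G$. Also $H^1(\F')=0$ whenever there is a map $\F\to\F'$ whose cokernel has support finite over $A$.
\item Let $A$ be local with infinite residue field. A globally generated vector bundle $\V$ of rank $e\ge1$ fits into an exact sequence
\[0\to\OO^{\oplus e-1}\to\V\to\det\V\to0.\]
A globally generated invertible sheaf is generated by two general sections.
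\item Let $\LL$ be ample and globally generated. If $H^1(\F)=0$, then $\F\otimes\LL$ is globally generated. If $D\in D^b(Z)$ satisfies $H^i(Z,D\otimes\LL)=H^{i+1}(Z,D)=0$, then $\mc H^i(D)=0$.
\item If $H^1(\OO_Z)=0$ and $\F,\G$ are globally generated, then the map $H^0(\F)\otimes H^0(\G)\to H^0(\F\otimes\G)$ is surjective.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Since $H^2(Z,-)=0$, the functor $H^1(Z,-)$ is right exact. It vanishes on sheaves with affine support.

(ii) By a dimension count, a general section of a globally generated bundle of rank at least two has no zero on the closed fiber, and hence none on $Z$. Apply this inductively to $\V$. For an invertible sheaf $\LL$, apply it to $\LL^{\oplus2}$.

(iii) By flat base change we may assume that $A$ is as in (ii). Tensor \eqref{eqn:koszul} with $\F\otimes\LL^n$. By (i), the map $H^0(\F\otimes\LL^n)^{\oplus2}\to H^0(\F\otimes\LL^{n+1})$ is surjective for $n\ge1$. As $\F\otimes\LL^n$ is globally generated for large $n$, so is $\F\otimes\LL$. For the second assertion, the hypercohomology spectral sequence degenerates and gives $H^1(\mc H^i(D))=0$ and $H^0(\mc H^i(D)\otimes\LL)=0$. Thus $\mc H^i(D)\otimes\LL$ is globally generated and has no nonzero section.

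(iv) Choose $\OO^{\oplus n}\to\G$ surjective on global sections, with kernel $\K$. Then $H^1(\K)=0$. The kernel of $\F^{\oplus n}\to\F\otimes\G$ is a quotient of $\F\otimes\K$, so its $H^1$ vanishes by (i).
\end{proof}

\subsection{Cohen--Macaulay sheaves}\label{subsec:setting}

Until the end of Section \ref{sec:frob}, $R$ is a complete local ring, $f\colon X\to\Spec R$ is of genus zero, and $X$ is integral, Cohen--Macaulay and Gorenstein in codimension one. Replacing $R$ by the complete local domain $H^0(X,\OO_X)$ changes nothing, so we assume $\RR f_*\OO_X=R$. Fix a very ample sheaf $\OO_X(1)$ and a canonical sheaf $\omega_X$. Let $N\subset X$ be the non-Gorenstein locus, that is, the closed set where $\omega_X$ is not invertible. Put
\[
\F^\dagger:=\sHom_X(\F,\omega_X),\qquad \F\omega:=(\F\otimes\omega_X)/\mathrm{torsion}.
\]
We use the following facts throughout.
\begin{itemize}
\item A sheaf $\F$ is CM if and only if $\sExt^i(\F,\omega_X)=0$ for all $i>0$. CM sheaves are closed under extensions and kernels of surjections, and $(-)^\dagger$ is an exact duality on them.
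\item A map from a CM sheaf to a torsion-free sheaf that is an isomorphism off $N$ is an isomorphism, because $N$ has codimension at least two. In particular, CM sheaves are reflexive.
\item Globally generated sheaves have $H^1=0$ and are closed under extensions. The category $\Coh(X)$ is Krull--Schmidt.
\item For all $\F,\G$ there is an exact sequence
\begin{equation}\label{eqn:locglob}
0\to H^1(\sHom(\F,\G))\to\Ext^1_X(\F,\G)\to H^0(\sExt^1(\F,\G))\to0.
\end{equation}
\end{itemize}

\subsection{Generalities on the canonical blow-up}

Write $Y=X^c$. This is an integral scheme, and $c\colon Y\to X$ is an isomorphism over $X\setminus N$. For a sheaf $\F$ on $X$, put $\wt\F:=c^*\F/\mathrm{torsion}$. If $\F$ is CM, then $c_*\wt\F=\F$ by the second fact above. The sheaf $\LL:=\wt{\omega_X}$ is invertible, $c$-ample and $c$-globally generated, and
\[
c_*\OO_Y=\OO_X,\qquad c_*\LL=\omega_X .
\]
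For $A=A_x$, the scheme $Y_A:=Y\times_X\Spec A$ is the blow-up of $\omega_A=\omega_{X,x}\otimes A$. We keep the name $\LL$ for the pullback of $\LL$, so that $H^0(Y_A,\LL)=\omega_A$.

\begin{lemma}\label{lem:stable}
For $A=A_x$, the morphism $Y_A\to\Spec A$ is of genus zero if and only if $\omega_X$ is $2$-stable at $x$.
\end{lemma}

\begin{proof}
Suppose that it is of genus zero. Choose $s_1,s_2\in\omega_A$ generating $\LL$, and let $J=As_1+As_2$. Tensoring \eqref{eqn:koszul} with $\LL$ gives $H^0(\LL^2)=J\omega_A$. Hence $\omega_A^2=J\omega_A$.

Conversely, let $\omega_A^2=J\omega_A$ with $J=As_1+As_2$. Let $A[T_1,T_2]$ act on $\bigoplus_n\omega_A^n$ through $T_i\mapsto s_i$. This graded module is generated in degrees $0$ and $1$. We obtain a finite morphism $Y_A\to\PP^1_A$ under which the direct image of $\OO_{Y_A}$ is a quotient of some $\OO\oplus\OO(-1)^{\oplus r}$. Hence the fibers have dimension at most one and $H^1(\OO_{Y_A})=0$.
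\end{proof}

\begin{lemma}\label{lem:genus0}
The morphism $f\circ c$ is of genus zero if and only if $N$ is finite over $R$ and $c$ is of genus zero. If $N$ is finite over $R$, then for every sheaf $\G$ on $Y$,
\begin{equation}\label{eqn:leray}
H^1(Y,\G)=0\iff H^1(X,c_*\G)=0\ \text{ and }\ \RR^1c_*\G=0.
\end{equation}
\end{lemma}

\begin{proof}
The Leray spectral sequence gives an exact sequence
\[0\to H^1(c_*\G)\to H^1(\G)\to H^0(\RR^1c_*\G)\to0,\]
and $\RR^1c_*\G$ is supported on $N$. This proves \eqref{eqn:leray}.

Since $c_*\OO_Y=\OO_X$, the morphism $c$ is an isomorphism over the open set where its fibers are finite. So $N$ is exactly the set of points with a fiber of positive dimension. Now $N$ is finite over $R$ if and only if it contains no curve of the closed fiber of $f$. It follows that the closed fiber of $f\circ c$ has dimension at most one if and only if $N$ is finite over $R$ and the fibers of $c$ over closed points have dimension at most one. The lemma follows from semicontinuity of fiber dimension and \eqref{eqn:leray} for $\G=\OO_Y$.
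\end{proof}

\section{Special Cohen--Macaulay sheaves in arbitrary dimension}\label{sec:scm}

\subsection{The category $\SCM(X)$}

The next lemma extends part of \cite[Theorem 2.7]{IW1} to all dimensions.

\begin{lemma}\label{lem:special}
Let $0\to\K\to\mc P\to\F\to0$ be exact, with $\F$ CM and $\mc P$ locally free. The following are equivalent.
\begin{enumerate}
\item $\F\omega$ is CM.
\item $\F^\vee$ is CM, and the natural map $\F\otimes\omega_X\to\F^{\vee\dagger}$ is surjective.
\item $\sExt^1(\F,\OO_X)=0$, and $\K^\vee$ is CM.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(\F\omega)^\dagger=\F^\vee$, and the map in (ii) has image $\F\omega$. So (i) and (ii) are equivalent.

Assume (i). The kernel $\K'$ of $\mc P\otimes\omega_X\to\F\omega$ is CM, and $(-)^\dagger$ gives an exact sequence $0\to\F^\vee\to\mc P^\vee\to\K'^\dagger\to0$. Thus $\K'^\dagger$ is a CM subsheaf of $\K^\vee$ with quotient $\sExt^1(\F,\OO_X)$. This quotient is supported on $N$. Hence $\K'^\dagger=\K^\vee$, which gives (iii).

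Assume (iii). Then $0\to\F^\vee\to\mc P^\vee\to\K^\vee\to0$ is an exact sequence of CM sheaves. So $\mc P\otimes\omega_X\to\F^{\vee\dagger}$ is surjective. It factors through $\F\otimes\omega_X$, which gives (ii).
\end{proof}

\begin{definition}
A CM sheaf $\F$ is \emph{locally special} if $\F\omega$ is CM. Let $\SCM(X)$ be the full subcategory of $\Coh(X)$ consisting of the globally generated, locally special sheaves $\F$ with $\Ext^1_X(\F,\OO_X)=0$. We write $\SCM(R)$ when $X=\Spec R$.
\end{definition}

For a locally special $\F$, the condition $\Ext^1_X(\F,\OO_X)=0$ is equivalent to $H^1(\F^\vee)=0$, by \eqref{eqn:locglob}.

\begin{remark}\label{rem:surface}
Suppose that $\dim X=2$. Then $N$ is a finite set and every dual sheaf is CM, so (D) holds. If $\F$ is reflexive and $\Ext^1_X(\F,\OO_X)=0$, then the finitely supported sheaf $\sExt^1(\F,\OO_X)$ vanishes by \eqref{eqn:locglob}, and $\F$ is locally special. Hence our definition agrees with \eqref{eqn:surfdef}.
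\end{remark}

\begin{lemma}\label{lem:closure}
\leavevmode
\begin{enumerate}
\item $\SCM(X)$ is closed under extensions and direct summands in $\Coh(X)$. In particular, it is an exact category.
\item Let $0\to\F_1\to\F_2\to\F_3\to0$ be an exact sequence of CM sheaves. If $\F_1,\F_2$ are locally special and $\F_2^\vee\to\F_1^\vee$ is surjective, then $\F_3$ is locally special.
\item If $\F\in\SCM(X)$ and $\W$ is a globally generated vector bundle, then $\Ext^1_X(\F,\W)=0$.
\item If $\G$ is globally generated and locally special, there is a locally split exact sequence $0\to\OO_X^{\oplus m}\to\mc U\to\G\to0$ with $\mc U\in\SCM(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to check that an extension $0\to\F_1\to\F_2\to\F_3\to0$ of locally special sheaves is locally special. Locally choose free presentations $0\to\K_i\to\mc P_i\to\F_i\to0$ by the horseshoe lemma. The surjection $\mc P_2^\vee\to\mc P_1^\vee\to\K_1^\vee$ factors through $\K_2^\vee$. Hence
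\begin{equation}\label{eqn:horseshoe}
0\to\K_3^\vee\to\K_2^\vee\to\K_1^\vee\to0
\end{equation}
is exact, and $\F_2$ satisfies Lemma \ref{lem:special}(iii).

(ii) The sequence $0\to\F_3^\vee\to\F_2^\vee\to\F_1^\vee\to0$ shows that $\F_3^\vee$ is CM and that $\F_2^{\vee\dagger}\to\F_3^{\vee\dagger}$ is surjective. So Lemma \ref{lem:special}(ii) passes from $\F_2$ to $\F_3$.

(iii) This follows from \eqref{eqn:locglob} and Lemma \ref{lem:basic}(i).

(iv) Take the extension defined by generators of the $R$-module $\Ext^1_X(\G,\OO_X)$. Since $H^1(\OO_X)=0$, we get $\Ext^1_X(\mc U,\OO_X)=0$. The sequence splits locally because $\sExt^1(\G,\OO_X)=0$.
\end{proof}

\subsection{The syzygy duality}

For $\F\in\SCM(X)$, choose a map $\OO_X^{\oplus n}\to\F$ that is surjective on global sections, and let $\K$ be its kernel. Put $\sigma\F:=\K^\vee$. The sheaves $\F$ and $\K$ are CM, hence reflexive. So we have two exact sequences, each dual to the other:
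\begin{equation}\label{eqn:sigma}
0\to\K\to\OO_X^{\oplus n}\to\F\to0,\qquad 0\to\F^\vee\to\OO_X^{\oplus n}\to\sigma\F\to0.
\end{equation}
By Schanuel's lemma, $\sigma\F$ is well defined up to $\sim$. For modules over a normal surface singularity, $\sigma$ is the duality of \cite[Corollary 2.9]{IW1}. The proof of (ii) below adapts that of \cite[Lemma 4.4]{IW2}.

\begin{lemma}\label{lem:sigma}
Let $\F,\G\in\SCM(X)$.
\begin{enumerate}
\item We have $\sigma\F\in\SCM(X)$ and $\sigma\sigma\F\sim\F$. Up to $\sim$, the operation $\sigma$ permutes the indecomposable objects other than $\OO_X$.
\item $\Ext^1_X(\F,\G)\cong\Ext^1_X(\sigma\G,\sigma\F)$. Hence $\F$ is projective in $\SCM(X)$ if and only if $\sigma\F$ is injective.
\item An exact sequence $0\to\F_1\to\F_2\to\F_3\to0$ in $\SCM(X)$ gives, for any choice of $\sigma\F_1$ and $\sigma\F_3$, an exact sequence $0\to\sigma\F_3\to\sigma\F_2\to\sigma\F_1\to0$.
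\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sheaf $\sigma\F$ is CM by Lemma \ref{lem:special}, and it is globally generated. The second sequence in \eqref{eqn:sigma} has exact dual and $\F^{\vee\vee}$ is CM, so $\sigma\F$ is locally special. Also $H^1((\sigma\F)^\vee)=H^1(\K)=0$. Since $H^1(\F^\vee)=0$, the second sequence is exact on global sections, so $\F$ is a choice of $\sigma\sigma\F$. Thus $\sigma$ is an additive involution of the monoid of $\sim$-classes. By Krull--Schmidt, this commutative monoid is free on the indecomposable objects other than $\OO_X$, so $\sigma$ permutes them.

(ii) Write $\underline{\Hom}$ for morphisms modulo those that factor through $\add\OO_X$. We have $H^1(\G)=0$, and every map $\K\to\OO_X$ extends to $\OO_X^{\oplus n}$. Hence $\Ext^1_X(\F,\G)\cong\underline{\Hom}(\K,\G)$. Dualizing identifies this group with $\underline{\Hom}(\G^\vee,\sigma\F)$. The same formula, applied to the second sequence in \eqref{eqn:sigma} for $\G$, identifies the latter with $\Ext^1_X(\sigma\G,\sigma\F)$.

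(iii) As $H^1(\F_1)=0$, the horseshoe lemma applies globally. Now use \eqref{eqn:horseshoe}.
\end{proof}

\subsection{Projective and injective objects}

Let $0\to\OO_X^{\oplus m}\to\V_1\to\OO_X(1)\to0$ be given by Lemma \ref{lem:closure}(iv), and put $\V_X:=\OO_X\oplus\V_1$. This is Van den Bergh's tilting bundle, and $\add\V_X=\mk V(X)$ by \cite[Propositions 3.2.5 and 3.2.6]{VdB}. Fix $n$ such that $\omega_X(n-1)$ is globally generated.

\begin{lemma}\label{lem:E}
If \textup{(D)} holds, there is an exact sequence
\begin{equation}\label{eqn:E}
0\to\W\to\E\to\omega_X(n)\to0
\end{equation}
in which $\E\in\SCM(X)$ and $\W$ is a globally generated vector bundle.
\end{lemma}

\begin{proof}
Choose $l\ge0$ such that $\sExt^1(\omega_X(n),\OO_X(l))$ is generated by finitely many global sections. By \eqref{eqn:locglob} these lift to extension classes, and so define an exact sequence
\[0\to\OO_X(l)^{\oplus a}\to\G\to\omega_X(n)\to0\]
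with $\sExt^1(\G,\OO_X)=0$. The sheaf $\G$ is CM and globally generated. The horseshoe lemma gives $\Omega\G_x\sim\Omega\,\omega_{X,x}$. So $\G$ is locally special, by (D) and Lemma \ref{lem:special}. Apply Lemma \ref{lem:closure}(iv) to $\G$ to obtain $\E$.
\end{proof}

\begin{proposition}\label{prop:inj}
Assume \textup{(D)}, and take any sequence \eqref{eqn:E} as in Lemma \ref{lem:E}. Then $\SCM(X)$ has enough injectives if and only if $N$ is finite over $R$. In that case it also has enough projectives, and
\[
\inj\SCM(X)=\add(\V_X\oplus\E),\qquad\proj\SCM(X)=\add(\V_X\oplus\sigma\E).
\]
\end{proposition}

\begin{proof}
We first show that an injective object $\I$ is locally free outside a closed set finite over $R$. For a sheaf $\F$, put
\[\mc T(\F):=\Cok\bigl(\F^\vee\otimes\I\to\sHom(\F,\I)\bigr).\]
The support of $\mc T(\I)$ is the locus where $\I$ is not locally free. For $j\ge0$, let $\mc U_j\to\I(j)$ be given by Lemma \ref{lem:closure}(iv). This map splits locally and has free kernel, so $\mc T(\mc U_j)\cong\mc T(\I)(-j)$. Since $\Ext^1_X(\mc U_j,\I)=0$, we have $H^1(\sHom(\mc U_j,\I))=0$, and hence $H^1(\mc T(\I)(-j))=0$. If the support of $\mc T(\I)$ contained an integral curve $C$ of the closed fiber, then $\mc T(\I)|_C$ would have positive rank and $H^1(\mc T(\I)|_C(-j))=0$ for all $j\ge0$. This contradicts Riemann--Roch.

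Suppose that there are enough injectives. Take an exact sequence $0\to\E\to\I\to\F\to0$ in $\SCM(X)$ with $\I$ injective. It splits locally, because $\sExt^1(\F,\W)=\sExt^1(\F,\omega_X(n))=0$. Wherever $\I$ is locally free, so is $\E$. There the CM sheaf $\omega_X$ has finite projective dimension by \eqref{eqn:E}, and is therefore invertible. Hence $N$ is finite over $R$.

Conversely, suppose that $N$ is finite over $R$, and let $\F\in\SCM(X)$. The map $\F^\vee\otimes\omega_X(n-1)\to\F^\dagger(n-1)$ is surjective off $N$. By Lemma \ref{lem:basic}(i) and (iii), we have $H^1(\F^\dagger(n-1))=0$, and $\F^\dagger(n)$ is globally generated. Thus $\Ext^1_X(\F,\omega_X(n))=H^1(\F^\dagger(n))=0$. Together with Lemma \ref{lem:closure}(iii), this shows that $\V_X\oplus\E$ is injective.

Apply $(-)^\dagger$ to a surjection $\OO_X(-n)^{\oplus a}\to\F^\dagger$. We get an exact sequence
\[0\to\F\to\omega_X(n)^{\oplus a}\to\mc C\to0\]
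with $\mc C$ CM. Since $\Ext^1_X(\F,\W)=0$, the first map lifts to $\alpha\colon\F\to\E^{\oplus a}$. Next, $\F^\vee(1)$ is globally generated by Lemma \ref{lem:basic}(iii). So there is a map $\F\to\OO_X(1)^{\oplus b}$ with surjective dual, and it lifts to $\beta\colon\F\to\V_1^{\oplus b}$. Finally, let $\gamma\colon\F\to\OO_X^{\oplus e}$ be given by generators of $\Hom_X(\F,\OO_X)$. Consider
\[
0\to\F\xrightarrow{(\alpha,\beta,\gamma)}\I:=\E^{\oplus a}\oplus\V_1^{\oplus b}\oplus\OO_X^{\oplus e}\to\F'\to0.
\]
The cokernel $\F'$ is globally generated. It is an extension of $\mc C$ by a vector bundle, so it is CM. By the choice of $\beta$ and Lemma \ref{lem:closure}(ii), it is locally special. By the choice of $\gamma$, it satisfies $\Ext^1_X(\F',\OO_X)=0$. Hence $\F'\in\SCM(X)$, and there are enough injectives. The sequence splits if $\F$ is injective, which proves the formula for $\inj\SCM(X)$.

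The assertions about projectives follow from Lemma \ref{lem:sigma}, since $\sigma$ preserves $\mk V(X)$.
\end{proof}

\section{A criterion for $\SCM(X)$ to be Frobenius}\label{sec:frob}

\subsection{An equivalence with the singularity category of $X^c$}

\begin{lemma}\label{lem:Gor}
If $c$ is of genus zero, then $c^!\omega_X\cong\LL$. In particular, $Y$ is Gorenstein.
\end{lemma}

\begin{proof}
We have $\RR c_*\OO_Y=\OO_X$ and $\RR c_*\LL=\omega_X$. Let $\theta\colon\LL\to c^!\omega_X$ be adjoint to the second identification. Grothendieck duality identifies $\RR c_*\theta$ and $\RR c_*(\theta\otimes\LL^{-1})$ with the natural maps
\[
\omega_X\to\RR\sHom(\OO_X,\omega_X),\qquad\OO_X\to\RR\sHom(\omega_X,\omega_X).
\]
Both are isomorphisms. By Lemma \ref{lem:basic}(iii), applied over affine open subsets of $X$, the cone of $\theta\otimes\LL^{-1}$ is zero. So the invertible sheaf $\LL$ is a dualizing complex on $Y$.
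\end{proof}

The next lemma uses duality in the same way as \cite[Proposition 2.7]{GI}.

\begin{lemma}\label{lem:descent}
Suppose that $c$ is of genus zero. Let $\G$ be a torsion-free, $c$-globally generated sheaf on $Y$, and put $\F=c_*\G$. Then
\[\G\cong\wt\F,\qquad\RR c_*\G=\F,\qquad\RR c_*(\G\otimes\LL)=\F\omega.\]
The sheaf $\F$ is CM and locally special if and only if $\G$ is CM and $\RR^1c_*(\G^\vee)=0$. In that case $c_*(\G^\vee)=\F^\vee$. The same holds over any open subset of $X$.
\end{lemma}

\begin{proof}
The map $c^*\F\to\G$ is surjective and generically an isomorphism, so $\G\cong\wt\F$. The higher direct images of $\G$ and $\G\otimes\LL$ vanish by Lemma \ref{lem:basic}(i). By Lemma \ref{lem:basic}(iv), $c_*(\G\otimes\LL)$ is a torsion-free quotient of $\F\otimes\omega_X$ of the same rank, so it equals $\F\omega$.

Put $D=\RR\sHom(\G,\OO_Y)$, which is bounded because $Y$ is Gorenstein. Duality and Lemma \ref{lem:Gor} give
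\[
\RR c_*(D\otimes\LL)\cong\RR\sHom(\F,\omega_X),\qquad\RR c_*D\cong\RR\sHom(\F\omega,\omega_X).
\]
Thus $\F$ and $\F\omega$ are both CM if and only if these two complexes have no cohomology in positive degrees. If they have none, Lemma \ref{lem:basic}(iii) gives $\mc H^i(D)=0$ for $i>0$. Then $\G$ is CM and $D=\G^\vee$, so $\RR^1c_*(\G^\vee)=0$. The converse follows from Lemma \ref{lem:basic}(i). Finally, $c_*(\G^\vee)=(\F\omega)^\dagger=\F^\vee$.
\end{proof}

If $f\circ c$ is of genus zero, Lemmas \ref{lem:genus0} and \ref{lem:Gor} show that $Y$ satisfies the hypotheses of \S\ref{subsec:setting}. So $\SCM(Y)$ is defined.

\begin{proposition}\label{prop:equiv}
Suppose that $f\circ c$ is of genus zero. Then $c_*\colon\SCM(Y)\to\SCM(X)$ is an equivalence of exact categories, with quasi-inverse $\F\mapsto\wt\F$. Moreover, \textup{(D)} holds.
\end{proposition}

\begin{proof}
Let $\G\in\SCM(Y)$ and $\F=c_*\G$. By \eqref{eqn:leray} for $\G^\vee$ and Lemma \ref{lem:descent}, the sheaf $\F$ is locally special and $H^1(\F^\vee)=0$. Choose $\OO_Y^{\oplus a}\to\G$ surjective on global sections, with kernel $\K$. Then $H^1(Y,\K)=0$, so $\RR^1c_*\K=0$ by \eqref{eqn:leray}. Hence $\F$ is globally generated, and $\F\in\SCM(X)$.

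Conversely, let $\F\in\SCM(X)$. Then $\wt\F$ is torsion-free and globally generated, and $c_*\wt\F=\F$. So $\wt\F\in\SCM(Y)$ by Lemma \ref{lem:descent} and \eqref{eqn:leray}. The two functors are therefore quasi-inverse.

The functor $c_*$ is exact on $\SCM(Y)$ because $\RR^1c_*$ vanishes there. Let $\F_\bullet$ be a short exact sequence in $\SCM(X)$. Then $\F_\bullet^\vee$ is a short exact sequence of CM sheaves, and hence so is $\F_\bullet\omega=\F_\bullet^{\vee\dagger}$. By Lemma \ref{lem:descent}, the complexes $\RR c_*\wt{\F_\bullet}$ and $\RR c_*(\wt{\F_\bullet}\otimes\LL)$ are acyclic. So $\wt{\F_\bullet}$ is exact by Lemma \ref{lem:basic}(iii).

For (D), work over an affine open subset of $X$. Generators of $\omega_X$ give an exact sequence $0\to\K\to\OO_Y^{\oplus r}\to\LL\to0$ with $c_*\K=\Omega\,\omega_X$ and $\RR^1c_*\K=0$. Apply Lemma \ref{lem:descent} to the globally generated bundle $\K^\vee$. It shows that $c_*(\K^\vee)$ is CM, with dual $\Omega\,\omega_X$. Hence $(\Omega\,\omega_X)^\vee\cong c_*(\K^\vee)$ is CM.
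\end{proof}

It remains to treat the Gorenstein case. Here we follow the route through an Iwanaga--Gorenstein ring that is taken for surfaces in \cite[\S4]{IKWY}; see also \cite[\S5.3]{U}.

\begin{proposition}\label{prop:Gor}
If $X$ is Gorenstein, then $\SCM(X)$ is Frobenius, its projective-injective objects are those of $\mk V(X)$, and the inclusion into $D^b(X)$ induces a triangle equivalence $\underline{\SCM}(X)\simeq\Dsg(X)$.
\end{proposition}

\begin{proof}
Put $\V=\V_X$ and $\Lambda=\End_X(\V)$. We use the following results of \cite[\S3.1, Proposition 3.2.5, Corollary 3.2.8]{VdB}. The functor $\RR\Hom(\V,-)$ is an equivalence $D^b(X)\to D^b(\md\Lambda)$, under which $\md\Lambda$ corresponds to a heart ${}^{-1}\Per(X/R)$. Objects of this heart have cohomology only in degrees $-1$ and $0$, and the sheaves in it are the globally generated ones. Likewise $\V^\vee$ gives a derived equivalence with $\Lambda^{\mathrm{op}}$, whose heart also lies in degrees $-1$ and $0$. As for any tilting bundle, perfect complexes correspond to $K^b(\proj\Lambda)$.

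Since $X$ is Gorenstein, $\Ext^i_X(\G,\V)=\Ext^i_X(\G,\V^\vee)=0$ for $i>\dim X+2$ whenever $\G$ lies in degrees $-1$ and $0$. So $\Lambda$ has finite injective dimension on both sides. By \cite[Theorem 4.4.1]{B}, the category
\[\GP(\Lambda)=\{M\in\md\Lambda\mid\Ext^i_\Lambda(M,\Lambda)=0\text{ for }i>0\}\]
is Frobenius with projective objects $\proj\Lambda$, and its stable category is $D^b(\md\Lambda)/K^b(\proj\Lambda)$. It therefore suffices to show that $\GP(\Lambda)$ corresponds to $\SCM(X)$. The exact structures then agree, since both are given by distinguished triangles.

If $\F\in\SCM(X)$, then $\F$ lies in the heart, and $\Ext^i_X(\F,\V)=H^i(\F^\vee\otimes\V)=0$ for $i>0$. Conversely, let $\G$ correspond to an object of $\GP(\Lambda)$. There is a triangle $\G\to\mc P\to\G'\to\G[1]$ with $\mc P\in\add\V$ and $\G'$ of the same kind as $\G$. Its cohomology sequence gives $\mc H^{-1}(\G)=0$. Thus every such $\G$ is a globally generated sheaf, and the triangle is a short exact sequence of sheaves. Repeating the construction exhibits $\G$ as an arbitrarily high syzygy, so $\G$ is CM. It is locally special because $\omega_X$ is invertible, and $\Ext^1_X(\G,\OO_X)=0$ because $\OO_X\in\add\V$.
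\end{proof}

\subsection{Necessity of the criterion}

In this subsection we assume that $\SCM(X)$ is Frobenius and that (D) holds. By Proposition \ref{prop:inj}, $N$ is finite over $R$.

Decompose the sheaf of Lemma \ref{lem:E} into indecomposables, $\E=\bigoplus_i\E_i$, with repetitions allowed. Each $\E_i$ is injective, hence projective, so $\sigma\E_i$ is injective. By Lemma \ref{lem:sigma}(i) and Proposition \ref{prop:inj}, either $\sigma\E_i$ is locally free or $\sigma\E_i\sim\E_j$ for some $j$.

Fix any point $x\in X$, not necessarily closed, and put $A=A_x$. Passing to $A$, we obtain an exact sequence
\[
0\to A^{\oplus m}\to E\xrightarrow{\pi}\omega_A\to0
\]
with $\Ext^1_A(E,A)=0$, and a decomposition $E=\bigoplus_iM_i$. The modules $M_i':=(\Omega M_i)^\vee$ satisfy
\begin{equation}\label{eqn:perm}
M_i'\sim0\quad\text{or}\quad M_i'\sim M_j\ \text{ for some }j.
\end{equation}
For an $A$-module $M$, let $\wt M$ denote its pullback to $Y_A$ modulo torsion. Given any generators $s_1,\dots,s_r$ of $\omega_A$, define a vector bundle $\Q$ on $Y_A$ by
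\begin{equation}\label{eqn:Q}
0\to\LL^{-1}\xrightarrow{(s_1,\dots,s_r)}\OO^{\oplus r}\to\Q\to0.
\end{equation}

\begin{lemma}\label{lem:bundles}
\leavevmode
\begin{enumerate}
\item There is an exact sequence $0\to\OO^{\oplus m}\to\wt E\to\LL\to0$, and $H^0(\wt E)\to H^0(\LL)$ is surjective.
\item $\wt{M_i}$ and $\wt{M_i'}$ are globally generated vector bundles with isomorphic determinants.
\item $\bigoplus_i\wt{M_i'}\sim\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $u_1,\dots,u_m$ be the basis of $A^{\oplus m}$. Over the fraction field there is a unique alternating $(m+1)$-form $\delta$ on $E$ with $\delta(u_1,\dots,u_m,v)=\pi(v)$ for all $v$. At a prime $\mk p$ of height one, $\pi$ splits, so $\delta$ takes values in $(\omega_A)_{\mk p}$. As $\omega_A$ is CM, it is the intersection of these localizations. Hence $\delta(\bigwedge^{m+1}E)=\omega_A$.

Let $B$ be a local ring of $Y_A$, and choose $v\in E$ with $\omega_AB=\pi(v)B$. By Cramer's rule, the coordinates of any element of $E$ in the rational basis $u_1,\dots,u_m,v$ lie in $\pi(v)^{-1}\omega_A\subset B$. So $u_1,\dots,u_m,v$ is a $B$-basis of the stalk of $\wt E$. This gives the exact sequence. The surjectivity holds because $E$ maps onto $\omega_A=H^0(\LL)$.

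(ii) Let $M$ be any direct summand of $E$, so that $\wt M$ is a vector bundle. Take a surjection $A^{\oplus a}\to M$, and let $\K$ be the kernel of $\OO^{\oplus a}\to\wt M$. Since $\Ext^1_A(M,A)=0$, the dual map $A^{\oplus a}\to M':=(\Omega M)^\vee$ is surjective. Thus $\wt{M'}$ and $\K^\vee$ are torsion-free quotients of $\OO^{\oplus a}$ that agree at the generic point, so they are equal. Finally, $\det\K^\vee\cong\det\wt M$.

(iii) Apply the argument of (ii) to $M=E$, generated by $u_1,\dots,u_m$ and lifts of $s_1,\dots,s_r$. By (i), the kernel $\K$ is isomorphic to the kernel of $\OO^{\oplus r}\to\LL$, so $\K^\vee\cong\Q$. By Schanuel's lemma, $(\Omega E)^\vee\sim\bigoplus_iM_i'$.
\end{proof}

The Frobenius property now enters through \eqref{eqn:perm} and the following lemma.

\begin{lemma}\label{lem:epsilon}
Let $\epsilon$ be a $\mathbb Q$-valued function on isomorphism classes of globally generated vector bundles on $Y_A$. Suppose that $\epsilon$ is additive on direct sums, that $\epsilon(\OO)=0$, and that $\epsilon(\V)\ge\epsilon(\det\V)$ for all $\V$. If $\epsilon(\wt E)=\epsilon(\LL)$, then $\epsilon(\Q)=\epsilon(\LL)$.
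\end{lemma}

\begin{proof}
Put $\LL_i=\det\wt{M_i}$, so that $\bigotimes_i\LL_i\cong\LL$. We have
\[
\epsilon(\LL)=\epsilon(\wt E)=\sum_i\epsilon(\wt{M_i})\ge\sum_i\epsilon(\LL_i)=\epsilon\Bigl(\bigoplus_i\LL_i\Bigr)\ge\epsilon(\LL).
\]
Hence $\sum_i\epsilon(\LL_i)=\epsilon(\LL)$, and each $\V=\wt{M_j}$ satisfies $\epsilon(\V)=\epsilon(\det\V)$. By \eqref{eqn:perm}, the same equality holds for each $\V=\wt{M_i'}$. Lemma \ref{lem:bundles} now gives
\[
\epsilon(\Q)=\sum_i\epsilon(\wt{M_i'})=\sum_i\epsilon(\det\wt{M_i'})=\sum_i\epsilon(\LL_i)=\epsilon(\LL).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:nec}
If $\SCM(X)$ is Frobenius and \textup{(D)} holds, then $f\circ c$ is of genus zero.
\end{proposition}

\begin{proof}
Since $N$ is finite over $R$, by Lemma \ref{lem:genus0} it suffices to show that $c$ is of genus zero.

\emph{Step 1: the fibers of $c$ have dimension at most one.}
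Otherwise, for some $A=A_x$, the closed fiber of $Y_A$ contains an integral projective surface $S$. Put
\[\epsilon(\V)=\int_S\Bigl(c_2(\V)-\tfrac12c_1(\V)^2\Bigr).\]
This is additive, being the degree of $-\mathrm{ch}_2(\V)$ on $S$. We have $\epsilon(\V)-\epsilon(\det\V)=\int_Sc_2(\V)$. This is nonnegative, because Chern classes of globally generated bundles are nonnegative \cite[Example 12.1.7]{F}. It vanishes for $\V=\wt E$ by Lemma \ref{lem:bundles}(i). So Lemma \ref{lem:epsilon} gives $\int_Sc_2(\Q)=0$. But \eqref{eqn:Q} gives $c_2(\Q)=c_1(\LL)^2$, and $\LL$ is ample on $S$. This is a contradiction.

\emph{Step 2: $\RR^1c_*\OO_Y=0$.}
Otherwise, let $x$ be a generic point of the support of this sheaf, and let $A=A_x$. Then $H^1(\OO_{Y_A})$ has finite length $p>0$. For a globally generated bundle $\V$, the length $h^1(\V)$ of $H^1(\V)$ is also finite. Put
\[\epsilon(\V)=p\cdot\rank\V-h^1(\V).\]
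For \emph{any} exact sequence $0\to\OO^{\oplus e-1}\to\V\to\det\V\to0$, the cohomology sequence gives
\begin{equation}\label{eqn:length}
\epsilon(\V)-\epsilon(\det\V)=\operatorname{length}\Cok\bigl(H^0(\V)\to H^0(\det\V)\bigr).
\end{equation}
Such a sequence exists by Step 1 and Lemma \ref{lem:basic}(ii), so $\epsilon(\V)\ge\epsilon(\det\V)$. Equality holds for $\wt E$ by Lemma \ref{lem:bundles}(i). By Lemma \ref{lem:epsilon}, it holds for $\Q$.

Choose the generators $s_1,\dots,s_r$ of $\omega_A$ so that $s_1,s_2$ generate $\LL$, and put $J=As_1+As_2$. Projection onto the first two coordinates maps \eqref{eqn:Q} to \eqref{eqn:koszul}:
\[
\begin{array}{ccccccccc}
0&\to&\LL^{-1}&\to&\OO^{\oplus r}&\to&\Q&\to&0\\
&&\|&&\downarrow&&\downarrow&&\\
0&\to&\LL^{-1}&\to&\OO^{\oplus2}&\to&\LL&\to&0.
\end{array}
\]
The right vertical map is surjective with kernel $\OO^{\oplus r-2}$. By \eqref{eqn:length}, it is surjective on global sections.

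Let $w\in\omega_A=H^0(\LL)$, and let $\partial w\in H^1(\LL^{-1})$ be its coboundary for the lower row. Since $w$ lifts to $H^0(\Q)$, the class $\partial w$ is also a coboundary for the upper row. Hence $s_i\cdot\partial w=0$ in $H^1(\OO)$ for every $i$. By naturality, $s_i\cdot\partial w$ is the coboundary of $s_iw\in H^0(\LL^2)$ for the twisted Koszul sequence
\[0\to\OO\to\LL^{\oplus2}\to\LL^2\to0.\]
Thus $s_iw\in J\omega_A$ for all $i$ and $w$, that is, $\omega_A^2=J\omega_A$. Lemma \ref{lem:stable} gives $p=0$, a contradiction.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
Let $f\colon X\to\Spec R$ be as in \S\ref{subsec:setting}. The following are equivalent.
\begin{enumerate}
\item $\SCM(X)$ is Frobenius, and \textup{(D)} holds.
\item $X^c\to\Spec R$ is of genus zero.
\item The non-Gorenstein locus of $X$ is finite over $R$, and $\omega_X$ is $2$-stable at every closed point.
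\end{enumerate}
If they hold, then $X^c$ is Gorenstein and $c_*\colon\SCM(X^c)\to\SCM(X)$ is an equivalence of exact categories. Moreover,
\[\proj\SCM(X)=\inj\SCM(X)=c_*\mk V(X^c),\]
and $\F\mapsto\wt\F$ induces a triangle equivalence $\underline{\SCM}(X)\simeq\Dsg(X^c)$.
\end{theorem}

\begin{proof}
Whether $c$ is of genus zero can be checked over the rings $A_x$ with $x$ closed. So (ii) and (iii) are equivalent by Lemmas \ref{lem:stable} and \ref{lem:genus0}. Proposition \ref{prop:nec} shows that (i) implies (ii). If (ii) holds, then (i) and the remaining assertions follow from Lemma \ref{lem:Gor}, Proposition \ref{prop:equiv}, and Proposition \ref{prop:Gor} applied to $X^c$.
\end{proof}

\section{Partial resolutions of normal surface singularities}\label{sec:surf}

\subsection{The criterion and the geometric genus}

In this subsection $R$ is a normal surface singularity, $X\to\Spec R$ is any partial resolution, and $\SCM(X)$ is defined by \eqref{eqn:surfdef}.

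\begin{theorem}\label{thm:surface}
We have $\SCM(X)\ne0$ if and only if $H^1(X,\OO_X)=0$. In that case $\SCM(X)$ has enough projectives and enough injectives, and the following are equivalent.
\begin{enumerate}
\item $\SCM(X)$ is Frobenius.
\item $H^1(X^c,\OO_{X^c})=0$.
\item $\omega_X$ is $2$-stable at every closed point.
\end{enumerate}
Under these conditions all conclusions of Theorem \ref{thm:main} hold.
\end{theorem}

\begin{proof}
If $H^1(\OO_X)=0$, then $\OO_X\in\SCM(X)$. Conversely, let $0\ne\F\in\SCM(X)$. Then $H^1(\F^\vee)=0$, and the evaluation map $\F^\vee\otimes\F\to\OO_X$ is surjective outside the finitely many singular points. So $H^1(\OO_X)=0$ by Lemma \ref{lem:basic}(i). The rest follows from Remark \ref{rem:surface}, Proposition \ref{prop:inj} and Theorem \ref{thm:main}, since the fibers of $X^c\to\Spec R$ have dimension at most one.
\end{proof}

As $c_*\OO_{X^c}=\OO_X$, the module $H^1(\OO_X)$ embeds in $H^1(\OO_{X^c})$. So Theorem \ref{thm:A} follows.

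Resolutions of excellent surfaces exist by \cite{L}. Recall that the geometric genus $p_g(R)$ is the length of $H^1(Z,\OO_Z)$ for any resolution $Z\to\Spec R$. The first case in the next proof is the computation that shows that $p_g$-ideals are stable in \cite{OWY}.

\begin{theorem}\label{thm:pg}
If $p_g(R)\le2$, then $\omega_X$ is $2$-stable at every closed point, and $\SCM(X)$ is Frobenius. If moreover $H^1(X,\OO_X)=0$, then $\underline{\SCM}(X)\simeq\Dsg(X^c)$.
\end{theorem}

\begin{proof}
The zero category is Frobenius, so by Theorem \ref{thm:surface} it suffices to prove $2$-stability. Let $x$ be a closed point, $A=A_x$ and $\omega=\omega_A$. Take a resolution of $X^c$, and let $Z\to\Spec A$ be its base change. By the Leray spectral sequence, $p:=h^1(\OO_Z)\le p_g(R)\le2$. The sheaf $\LL=\omega\OO_Z$ is invertible and globally generated, with $H^0(\LL)=\omega$. Hence
\[h^1(\LL^2)\le h^1(\LL)\le p.\]
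Let $J\subset\omega$ be generated by two general elements. They generate $\LL$, by Lemma \ref{lem:basic}(ii).

Suppose first that $h^1(\LL)=p$. Tensoring \eqref{eqn:koszul} with $\LL$ gives
\[\operatorname{length}\bigl(H^0(\LL^2)/J\omega\bigr)=p-2h^1(\LL)+h^1(\LL^2)\le0.\]
So $\omega^2=J\omega$.

Now suppose that $h^1(\LL)<p$. For $\mc M=\OO_Z$ and $\mc M=\LL$, the module $H^0(\mc M)$ is CM. Grothendieck duality therefore gives an exact sequence
\begin{multline*}
0\to\Hom_Z(\mc M,\omega_Z)\to\Hom_A(H^0(\mc M),\omega)\\
\to\Ext^2_A(H^1(\mc M),\omega)\to H^1(\omega_Z\otimes\mc M^{-1})\to0,
\end{multline*}
whose third term has length $h^1(\mc M)$. We have $H^1(\omega_Z)=0$ by the Grauert--Riemenschneider theorem for surfaces \cite[Theorem 10.4]{K}. Taking $\mc M=\OO_Z$ shows that $\omega':=H^0(\omega_Z)$ has colength $p>0$ in $\omega$.

Take $\mc M=\LL$. Every map in the image of $\Hom_Z(\LL,\omega_Z)\to\Hom_A(\omega,\omega)$ takes values in $\omega'$, so the identity is not in that image. Therefore
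\[0\le h^1(\omega_Z\otimes\LL^{-1})\le h^1(\LL)-1\le p-2\le0.\]
Tensoring \eqref{eqn:koszul} with $\omega_Z$ now gives $H^0(\omega_Z\otimes\LL)=J\omega'$, and hence $\omega\omega'\subset J\omega'$. Since $\omega/\omega'$ has length two and $J$ is general, we also have $\omega=J+\omega'$. Thus $\omega^2=J\omega+\omega'\omega=J\omega$.
\end{proof}

\subsection{Examples and comparison with \cite{U}}

The first example completes the proof of Theorem \ref{thm:B}.

\begin{example}\label{ex:cone}
Let $C$ be a smooth projective curve of genus $g\ge2$ over an algebraically closed field $k$. Let $\mc N$ be a line bundle of degree at least $4g-3$, and let $(R,\mk m)$ be the completion of $\bigoplus_{n\ge0}H^0(C,\mc N^n)$ at the vertex. This is a normal surface singularity with $p_g(R)=\sum_{n\ge0}h^1(\mc N^n)=g$. We claim that
\[\SCM(R)\text{ is Frobenius}\iff C\text{ is hyperelliptic}.\]

The graded canonical module is $\omega=\bigoplus_nH^0(\omega_C\otimes\mc N^n)$, and it vanishes in negative degrees. For $n\ge1$ we have $H^1(\mc N^n\otimes\omega_C^{-1})=0$. So \eqref{eqn:koszul}, for a base point free pencil in $H^0(\omega_C)$, shows that $\omega$ is generated in degree zero. Hence $\omega^j/\mk m\omega^j$ is the image of $\operatorname{Sym}^jH^0(\omega_C)$ in $H^0(\omega_C^{\otimes j})$. For $X=\Spec R$, the scheme-theoretic closed fiber $\Gamma$ of $X^c$ is therefore the canonical image of $C$. It is $\PP^1$ if $C$ is hyperelliptic, and $C$ otherwise. Since $H^1(X^c,-)$ is right exact, $H^1(\OO_{X^c})\otimes k\cong H^1(\OO_\Gamma)$. The claim follows from Nakayama's lemma and Theorem \ref{thm:surface}.
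\end{example}

The remaining two examples concern Theorem \ref{thm:main} in higher dimension.

\begin{example}
Let $R$ be a complete Cohen--Macaulay normal local domain of any dimension and of Cohen--Macaulay type two. Then $\omega_R$ is $2$-stable, with $J=\omega_R$. So $\SCM(R)$ is Frobenius, the blow-up of $\omega_R$ is Gorenstein, and its singularity category is $\underline{\SCM}(R)$. This applies, for instance, to every normal singularity of codimension two defined by the maximal minors of a $2\times3$ matrix, whether or not it is rational.
\end{example}

\begin{example}\label{ex:veronese}
Condition (D) cannot be dropped from Theorem \ref{thm:main}(i). Let $R=\mathbb C[[x,y,z]]^{\{\pm1\}}$. Its canonical module $\omega$ consists of the odd power series, and the indecomposable CM modules are $R$, $\omega$ and $\Omega\omega$ \cite{AR}. Since $\omega^2=\mk m$ is not CM, the module $\omega$ is not special. The singularity is isolated and $\omega^\vee\cong\omega$ has depth three, so every extension of $\omega$ by $R$ splits on the punctured spectrum. Hence $\Ext^1_R(\omega,R)=0$. By Lemma \ref{lem:special}, $(\Omega\omega)^\vee$ is not CM. So (D) fails, and $\Omega\omega$ is not special either. Thus $\SCM(R)=\add R$ is Frobenius, although the canonical blow-up has closed fiber $\PP^2$.
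\end{example}

\begin{remark}
Let $R$ be a rational surface singularity. Every partial resolution $X$ has $H^1(\OO_X)=0$, so Theorem \ref{thm:pg} applies to it, whether or not it is minimal. In the setting of \cite{U}, the blow-up of $\omega_X$ is the canonical model of the minimal resolution of $X$; see \cite{GI}. The category $c_*\mk V(X^c)$ is then the one denoted by $\add\wt{N_{f\circ g^c}}$ in \cite{U}. Thus we recover Theorem 4.3, Theorem 5.4 and Remark 5.5 of \cite{U}.

In that setting $(\Omega M)^\vee\sim M$ for every special module $M$ \cite{IW1}. This is the source of the symmetry $\Ext^1(\F,\G)\cong\Ext^1(\G,\F)$ used in \cite{IW2} and \cite{U}. In general we have the twisted symmetry of Lemma \ref{lem:sigma}(ii) instead, and Theorem \ref{thm:surface} says exactly when $\sigma$ still preserves the injective objects.
\end{remark}

\end{document}
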